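# Optimal total variation rates and Edgeworth expansions for non-smooth functionals of needlets and other Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarota and Marinucci proved that the excursion area of a spherical needlet field at scale $j$ is asymptotically normal, with Wasserstein rate $j^{-1/4}$. We prove the rate $2^{-j}$, also in total variation, and show that it is exact at all but finitely many levels. We also give an Edgeworth expansion of every order in total variation. The upper bound comes from a general Breuer–Major theorem with optimal total variation rate, in which the nonlinearity is an arbitrary $L^4$ function.

## 1. Previous work and new results

Let $N$ be standard normal, with density $\gamma$, and let $H_n$ be the Hermite polynomials. For a function $\varphi$ write $\|\varphi\|_p=\|\varphi(N)\|_p$ and $\varphi=\sum_n\hat\varphi_nH_n/\sqrt{n!}$. We write $d_{TV}(W)$ and $d_W(W)$ for the total variation and Wasserstein distances from $W$ to $N$. The variation norm of a signed measure is $\|\cdot\|_{\rm var}$.

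Let $\sum_\ell f_\ell$ be a centred isotropic Gaussian field on $S^2$ with power spectrum $\ell^{-\alpha}G(\ell)$. As in [CM], $\alpha>2$ and $G$ is a ratio of positive polynomials of equal degree. Let $b\not\equiv0$ be smooth and supported in $[1/2,2]$. The *needlet field* $\tilde\beta_j$ is $\sum_\ell b(\ell/2^j)f_\ell$, normalised to unit variance. The functional $\int_{S^2}\varphi(\tilde\beta_j)$ is the *polyspectrum* $\nu_{j;q}$ when $\varphi=H_q$, and the *excursion area* when $\varphi=1_{(z,\infty)}$.

### Known results

* **Needlets.** Cammarota and Marinucci [CM] proved $d_W=O(j^{-1/4})$ for the standardised excursion area. I know of no better published rate. They also proved $4^j\operatorname{Var}\nu_{j;q}\to q!c_q$ and, assuming $c_q>0$, a total variation bound for polyspectra. Their proof gives $O(2^{-j})$. The arXiv version prints $O(2^{-2j})$, which is false for even $q$ by Theorem 3 below.
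* **Excursion volumes in $\mathbb R^d$.** Pham [Ph] obtained a logarithmic Wasserstein rate for integrable covariances. Cheng, Liu, Shao and Xu [CLSX], improving McAuley [Mc], obtained the Kolmogorov rate $(\text{volume})^{-1/2}$ for the related volume of the unbounded excursion component. They treat smooth moving averages whose kernel is $O(|x|^{-\beta})$ with $\beta>6d$.
* **Total variation in the Breuer–Major theorem.** For sequences, Nourdin, Peccati and Yang [NPY] obtained the rate $n^{-1/2}$ when $\varphi,\varphi'\in L^4$. Angst, Dalmao and Poly [ADP] proved convergence when $\varphi,\varphi'\in L^2$. Both exclude indicators. Maini, Rossi and Zheng [MRZ] and Maini [Ma] observed that integration over a continuous parameter improves Malliavin regularity. In [Ma], quantitative consequences for sufficiently rough fields are proposed as future work.
* **Polynomial functionals.** Optimal rates on a Wiener chaos are due to Nourdin and Peccati [NP15]. Edgeworth expansions in total variation are known on one chaos [MPS] and on finite sums of chaoses [Man]. The excursion area has infinitely many chaotic components.

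### New results

Let $(T,\mu)$ be a measure space of finite mass $V$, and write $dx=\mu(dx)$. Let $X_x=X(e_x)$, where $X$ is an isonormal process on a separable Hilbert space and $(e_x)$ is a measurable family of unit vectors. Put $\rho_{xy}=\langle e_x,e_y\rangle$ and
$$S=\int_T\varphi(X_x)\,dx,\qquad \sigma^2=\operatorname{Var}S,\qquad W=(S-ES)/\sigma .$$
We assume, for some $K\ge 1$ and $q\ge1$:

**(H1)** $\int_T|\rho_{xy}|^n\,dy\le K/n$ for all $x\in T$ and $n\ge1$.

**(H2)** $\hat\varphi_q\ne0$ and $\iint\rho_{xy}^q\,dx\,dy\ge V/K$.

**Theorem 1.** *If (H1) and (H2) hold and $\|\varphi\|_4<\infty$, then*
$$d_{TV}(W)+d_W(W)\le CV^{-1/2},$$
*where $C$ depends only on $K$, $q$ and $\|\varphi\|_4/|\hat\varphi_q|$.*

**Corollary.** *Let $X$ be a centred, unit-variance, stationary Gaussian field on $\mathbb R^d$, $d\ge2$, with continuous integrable covariance $\rho$. Suppose that $\|\varphi\|_4<\infty$ and that the limiting variance $\sum_{n\ge1}\hat\varphi_n^2\int\rho^n$ is positive. Then on $T=[0,L]^d$ we have $d_{TV}(W)+d_W(W)=O(L^{-d/2})$.*

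The total variation statement has no analogue for sequences, since sums of indicators are lattice valued.

For the expansions we add:

**(H3)** $T$ is a $d$-dimensional round sphere or cube, with its usual distance and volume, and $|\rho_{xy}|\le C_M(1+\operatorname{dist}(x,y))^{-M}$ for every $M$.

Let $\kappa_k$ denote the $k$-th cumulant. The Edgeworth density of order $m$ is
$$p_m=\gamma\sum_{l_1+2l_2+\dots+ml_m\le m}H_{3l_1+\dots+(m+2)l_m}\prod_{k=1}^m\frac1{l_k!}\Big(\frac{\kappa_{k+2}(W)}{(k+2)!}\Big)^{l_k}.$$
Let $P_\tau$ be the Ornstein–Uhlenbeck semigroup and put $\omega(\tau)=\|\varphi-P_\tau\varphi\|_4$, which tends to $0$ with $\tau$. Call $\varphi$ *regular* if $\omega(\tau)=O(\tau^\varepsilon)$ for some $\varepsilon>0$. Polynomials are regular. So is $1_{(z,\infty)}$: by Jensen's inequality $\omega(\tau)^4\le C\sqrt\tau$, uniformly in $z$.

**Theorem 2.** *Assume (H1)–(H3) and $\|\varphi\|_p<\infty$ for all $p<\infty$. Fix an integer $m\ge1$ and $a\ge m+1$. For large $V$ we have $|\kappa_k(W)|\le C_kV^{1-k/2}$ for every $k$, and:*

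*(a) the function $w\mapsto P(W\le w)-\int_{-\infty}^wp_m$ is $O(V^{-(m+1)/2})$ in both $L^1(\mathbb R)$ and $L^\infty(\mathbb R)$;*

*(b) $\|\mathcal L(W)-p_m\|_{\rm var}\le CV^{-(m+1)/2}+CV^{-1/2}\omega(V^{-a})$.*

*In particular, the error in (b) is $O(V^{-(m+1)/2})$ for regular $\varphi$, and is always $o(V^{-1/2})$.*

**Theorem 3.** *Suppose $\varphi$ is not a.e. affine, and let $W_j$ be the standardisation of $\int_{S^2}\varphi(\tilde\beta_j)$.*

*(i) If $\|\varphi\|_4<\infty$, then $d_{TV}(W_j)+d_W(W_j)=O(2^{-j})$.*

*(ii) If $\varphi(N)$ has all moments, Theorem 2 applies with $V=4\pi4^j$. The limits $\bar\kappa_k=\lim2^{(k-2)j}\kappa_k(W_j)$ exist, and*
$$2^jd_{TV}(W_j)\to\tfrac1{12}|\bar\kappa_3|\,E|H_3(N)|,\qquad 2^jd_W(W_j)\to\tfrac16|\bar\kappa_3|\,E|H_2(N)|.$$
*If moreover $\varphi$ is regular and $\varphi-\hat\varphi_0$ is odd, then*
$$4^jd_{TV}(W_j)\to\tfrac1{48}|\bar\kappa_4|\,E|H_4(N)|,\qquad 4^jd_W(W_j)\to\tfrac1{24}|\bar\kappa_4|\,E|H_3(N)|.$$

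*(iii) For the excursion area, $\bar\kappa_3\neq0$ for all but finitely many $z$, so both distances then have exact order $2^{-j}$. At $z=0$ both are $O(4^{-j})$.*

*(iv) For every $q\ge2$ we have $c_q>0$. For $\nu_{j;q}$ both distances have exact order $2^{-j}$ if $q$ is even and $4^{-j}$ if $q$ is odd.*

## 2. Proof of Theorem 1

We use standard Malliavin calculus [NP12, Nu]. Here $D$ is the derivative, $\delta$ its adjoint, and $J_n$ the projection on the $n$-th chaos. Put
$$\|F\|_\pm^2=\sum_{n\ge0}(n+1)^{\pm1}\|J_nF\|_2^2 .$$
Then $\|F\|_+^2=EF^2+E\|DF\|^2$ and $|E[FG]|\le\|F\|_+\|G\|_-$. Also $\|\langle DF,e\rangle\|_-\le\|F\|_2$ for every unit vector $e$.

Subtracting a constant, we assume $\hat\varphi_0=0$. Since $\|J_nS\|_2^2=\hat\varphi_n^2\iint\rho^n$, the hypotheses give
$$\hat\varphi_q^2V/K\le\sigma^2\le\|S\|_+^2\le2KV\|\varphi\|_2^2. \tag{1}$$
The last bound is the regularisation observed in [MRZ]. By (H1), $|\rho_{xy}|<1$ almost everywhere.

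The next two lemmas bound expressions containing $\varphi'$ by norms of $\varphi$ alone.

**Lemma 4.** *Let $\varphi$ be a polynomial and $k\ge0$. There are $b_n\ge0$ with $\sum b_n\le C_k\|\varphi\|_4^2$ such that $\Lambda(r)=\sum b_n(n+1)r^n$ satisfies*
$$|E[\varphi'(X_x)\varphi'(X_y)P]|\le\|P\|_2\,\Lambda(|\rho_{xy}|)$$
*whenever $|\rho_{xy}|<1$ and $P$ lies in the sum of the chaoses of order at most $k$. Moreover,*
$$\int|\rho_{xy}|\Lambda(|\rho_{xy}|)\,dy\le C_kK\|\varphi\|_4^2. \tag{2}$$

*Proof.* Write $\rho=\rho_{xy}$ and $X_y=\rho X_x+\sqrt{1-\rho^2}Z$, with $Z$ standard normal and independent of $X_x$. The conditional expectation $E[P\mid X_x,Z]$ is a linear combination of the $X_x^iH_l(Z)$ with $i+l\le k$, with coefficients bounded by $C_k\|P\|_2$. Integrating by parts $l$ times in $Z$,
$$E[\varphi'(X_x)\varphi'(X_y)X_x^iH_l(Z)]=(1-\rho^2)^{l/2}E[X_x^i\varphi'(X_x)\,\varphi^{(l+1)}(X_y)].$$

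The $n$-th Hermite coefficient of a derivative $g'$ is $\sqrt{n+1}\,\hat g_{n+1}$. Also $w^i\varphi'=(w^i\varphi)'-iw^{i-1}\varphi$ and $\|w^i\varphi\|_2\le C_k\|\varphi\|_4$. So there is a sequence with $\sum a_n^2\le C_k\|\varphi\|_4^2$ such that the $n$-th coefficients of $w^i\varphi'$ and $\varphi^{(l+1)}$ are bounded by $(n+1)^{1/2}a_n$ and $(n+1)^{(l+1)/2}a_n$ respectively.

The last display is therefore bounded in modulus by
$$\sum_na_n^2(n+1)\big[(n+1)(1-\rho^2)\big]^{l/2}|\rho|^n\le C_k\sum_na_n^2(n+1)|\rho|^{\lfloor n/2\rfloor},$$
because $|\rho|^{n/2}\le e^{-n(1-\rho^2)/4}$. Grouping equal powers of $|\rho|$ defines $\Lambda$. Then (2) follows from (H1). ∎

**Lemma 5.** *Let $\varphi,\psi$ be polynomials, let $B\subset T$ be measurable, and put $G=\langle DS,\int_B\psi(X_x)e_x\,dx\rangle$. Then*

*(a) $\|G-EG\|_-\le C_K\sqrt V\,\|\varphi\|_4(\|\psi\|_4+\|\psi'\|_4)$;*

*(b) $\|G-EG\|_2\le C_{K,\psi}\sqrt V\,\|\varphi\|_4$.*

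*Part (b) holds for every $\varphi$ with $\|\varphi\|_4<\infty$.*

*Proof.* We have $G=\int_B\int_T\rho_{xy}G_{xy}\,dy\,dx$, where
$$G_{xy}=\psi(X_x)\varphi'(X_y)=\langle D(\psi(X_x)\varphi(X_y)),e_y\rangle-\rho_{xy}\psi'(X_x)\varphi(X_y).$$
Hence $\|G_{xy}\|_-\le A:=\|\varphi\|_4(\|\psi\|_4+\|\psi'\|_4)$.

Following [NPY] we use Gebelein's inequality, here chaos by chaos. Let $\theta$ be the largest inner product between unit vectors of $\operatorname{span}(e_x,e_y)$ and $\operatorname{span}(e_{x'},e_{y'})$. The $n$-th tensor power of the projection from one plane to the other has norm $\theta^n$, so
$$|E[J_nG_{xy}\,J_nG_{x'y'}]|\le\theta^n\|J_nG_{xy}\|_2\|J_nG_{x'y'}\|_2. \tag{3}$$
In the basis $e_x,e_y$, a unit vector has coefficients of modulus at most $(1-\rho_{xy}^2)^{-1/2}$. Thus
$$\theta\le\frac{|\rho_{xx'}|+|\rho_{xy'}|+|\rho_{yx'}|+|\rho_{yy'}|}{(1-\rho_{xy}^2)^{1/2}(1-\rho_{x'y'}^2)^{1/2}}.$$
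By (H1),
$$\int|\rho_{xy}|(1-\rho_{xy}^2)^{-1/2}dy\le K\sum_n\binom{2n}{n}\frac{4^{-n}}{2n+1}=\frac{K\pi}2.$$
Therefore
$$\int_{T^4}|\rho_{xy}\rho_{x'y'}|\,\theta\le C_KV. \tag{4}$$
Since $\theta^n\le\theta$ for $n\ge1$, (3), (4) and Cauchy–Schwarz prove (a).

For (b), first suppose $\theta\le1/2$. Then $(n+1)\theta^n\le2\theta$ for $n\ge1$, so (3) gives $|\operatorname{Cov}(G_{xy},G_{x'y'})|\le2\theta A^2$. If $\theta>1/2$, Lemma 4 with $P=\psi(X_x)\psi(X_{x'})$ bounds the covariance by $C_\psi\Lambda(|\rho_{yy'}|)+A^2$. Since $\Lambda(r)\le\sum b_n+2r\Lambda(r)$, in both cases
$$|\operatorname{Cov}(G_{xy},G_{x'y'})|\le C_\psi\big(\theta\|\varphi\|_4^2+|\rho_{yy'}|\Lambda(|\rho_{yy'}|)\big).$$
Multiply by $|\rho_{xy}\rho_{x'y'}|$ and integrate, using (2) and (4). This proves (b). The extension follows from the density of polynomials in $L^4$, (1) and Fatou's lemma. ∎

**Proof of Theorem 1.** Normalise $|\hat\varphi_q|=1$. Both distances are lower semicontinuous under $L^2$ convergence, so it suffices to treat polynomial $\varphi$, with constants depending only on $K,q,\|\varphi\|_4$.

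Let $\psi=\sum_{n\ge1}\hat\varphi_nH_{n-1}/\sqrt{n!}$, so that $w\psi-\psi'=\varphi$. The functions $\psi,\psi'$ are the first two derivatives of $\int_0^\infty P_t\varphi\,dt$. Meyer's inequalities [Nu, §1.5] therefore give $\|\psi\|_4+\|\psi'\|_4\le C\|\varphi\|_4$. Define
$$v=\frac1\sigma\int\psi(X_x)e_x\,dx,\qquad u=\lambda\int H_{q-1}(X_x)e_x\,dx,\qquad Q=\delta u=\lambda\int H_q(X_x)\,dx,$$
with $\lambda$ chosen so that $E[WQ]=1$. Then $\delta v=W$, and $|\lambda|\le CV^{-1/2}$ by (H2) and (1).

The variables $\Gamma=\langle DW,v\rangle$, $\Gamma'=\langle DQ,v\rangle$ and $\langle DW,u\rangle$ all have mean $1$. Lemma 5 gives
$$\|\Gamma-1\|_-+\|\Gamma'-1\|_-+\|\langle DW,u\rangle-1\|_2\le CV^{-1/2}. \tag{5}$$
By (1) and hypercontractivity, $\|W\|_++\|Q\|_++\|Q\|_4\le C$. Lemma 4 with $P=Q^2$ gives
$$E[Q^2\|DW\|^2]=\sigma^{-2}\iint\rho_{xy}E[\varphi'(X_x)\varphi'(X_y)Q^2]\,dx\,dy\le C. \tag{6}$$

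Let $g\in C^1$ with $|g'|\le1$. The Stein equation $h'(w)-wh(w)=g(w)-Eg(N)$ has a solution with $|h|,|h'|,|h''|\le2$ [CGS, Lemma 2.4]. Hence
$$|Eg(W)-Eg(N)|=|E[h'(W)(1-\Gamma)]|\le\|h'(W)\|_+\|1-\Gamma\|_-\le CV^{-1/2}.$$
This is the Wasserstein bound.

Now let $f$ be continuous with $|f|\le1$, and take $g'=f$. Since $E[g(W)Q]=E[f(W)\langle DW,u\rangle]$, (5) gives
$$Ef(W)=E[g(W)Q]+O(V^{-1/2}).$$
Using $EQ=0$, the Stein equation and $W=\delta v$,
$$E[g(W)Q]=E[h'(W)Q(1-\Gamma)]-E[h(W)\Gamma'].$$
By (6), $\|h'(W)Q\|_++\|h(W)\|_+\le C$. So by (5) the right side equals $-Eh(W)+O(V^{-1/2})$. By the Wasserstein bound, this is $-Eh(N)+O(V^{-1/2})$. Finally, Gaussian integration by parts gives
$$-Eh(N)=E[N(h'(N)-Nh(N))]=E[Ng(N)]=Ef(N).$$
Thus $|Ef(W)-Ef(N)|\le CV^{-1/2}$, uniformly in $f$. ∎

**Proof of the Corollary.** The field has a spectral density. Hence $|\rho|<1$ away from the origin, $\rho\to0$ at infinity, and $1-\rho(x)\ge c|x|^2$ near $0$. So $|\rho(x)|\le e^{-c\min(|x|,1)^2}$ for some $c>0$, and
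$$\int|\rho|^n\le Cn^{-d/2}+e^{-c(n-1)}\int|\rho|. \tag{7}$$
This gives (H1), since $d\ge2$. Some $q$ has $\hat\varphi_q^2\int\rho^q>0$, and $V^{-1}\iint\rho_{xy}^q\to\int\rho^q$. This gives (H2) for large $L$. ∎

## 3. Proof of Theorem 2

Again assume $\hat\varphi_0=0$. Constants may depend on $\varphi$, on the constants in the hypotheses and on fixed parameters, but not on $V$. *Negligible* means $O(V^{-M})$ for every $M$.

Put $\varphi_\tau=P_\tau\varphi$ for $0<\tau\le1$. Mehler's formula gives $\|\varphi_\tau^{(k)}\|_p\le C\tau^{-k/2}$. If $|w|\le1_B$, then (H1) and $(1-e^{-n\tau})^2\le n\tau$ give
$$\Big\|\int w(x)(\varphi-\varphi_\tau)(X_x)\,dx\Big\|_2^2\le K\mu(B)\,\tau\,\|\varphi\|_2^2. \tag{8}$$
Recall that $\operatorname{Cov}(G_1,G_2)=\int_0^\infty e^{-t}E\langle DG_1,P_tDG_2\rangle dt$. If $DG_i=\int g_i(x)e_x\,\nu_i(dx)$ for finite measures $\nu_i$, it follows that
$$|\operatorname{Cov}(G_1,G_2)|\le\iint|\rho_{xy}|\,\|g_1(x)\|_2\|g_2(y)\|_2\,\nu_1(dx)\nu_2(dy). \tag{9}$$
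For complex variables, covariances and inner products are taken bilinearly.

### Step 1. Cumulants

Let $Y_x=\int_{B(x,1)}\varphi(X_y)\,\mu(B(y,1))^{-1}dy$. Then $S=\int Y_x\,dx$, and every moment of $Y_x$ is bounded uniformly.

Consider two products of such variables, indexed by two groups of points at distance $R\ge4$. By (8) and Hölder's inequality, replacing $\varphi$ by $\varphi_\tau$ changes their covariance by $O(\sqrt\tau)$. After this replacement the covariance is $O(\tau^{-1}R^{-3M})$, by (9). Taking $\tau=R^{-2M}$, the original covariance is $O(R^{-M})$.

Any $k$ points of diameter $\Delta$ split into two groups at distance at least $\Delta/k$. A joint cumulant is a polynomial in mixed moments, and it vanishes when these moments factorise across such a split. Therefore
$$|\kappa(Y_{x_1},\dots,Y_{x_k})|\le C(1+\operatorname{diam}\{x_1,\dots,x_k\})^{-M}. \tag{10}$$
Integrating gives $|\kappa_k(S)|\le CV$. By (1), $|\kappa_k(W)|\le CV^{1-k/2}$, and every moment of $W$ is bounded.

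For regular $\varphi$, the same proof gives (10) with $Y_x=\varphi(X_x)$, using the bound on $\omega$ in place of (8). For indicators it is uniform in $z$.

In Steps 2–4 we put $\tau=V^{-a}$ with $a\ge1$, and
$$F=\sigma^{-1}\int\varphi_\tau(X_x)\,dx,\qquad\chi(t)=Ee^{itF}.$$
By (8), $\|W-F\|_2\le CV^{-a/2}$. In Steps 2 and 3, $a$ is a free parameter.

### Step 2. Frequencies $|t|\le V^{1/8}$

We use a version of Tikhomirov's method [Ti]. Fix $n\ge m+2$ and $a\ge2n$, and let $R=V^{1/(8d)}$. For $x\in T$ define
$$F_k=\frac1\sigma\int_{B(x,(k+1)R)}\varphi_\tau(X_y)\,dy,\qquad G_0=\varphi_\tau(X_x),\qquad G_{k+1}=(G_k-EG_k)(1-e^{-itF_k}).$$
Then
$$E[G_ke^{itF}]=\chi(t)EG_k+E[G_{k+1}e^{itF}]+\operatorname{Cov}(G_k,e^{it(F-F_k)}).$$
Since $\chi'(t)=\frac i\sigma\int E[G_0e^{itF}]dx$, iteration gives $\chi'=I_1\chi+I_2+I_3$. Here
$$I_1=\frac i\sigma\int\sum_{k<n}EG_k\,dx,\qquad I_2=\frac i\sigma\int E[G_ne^{itF}]\,dx,$$
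and $I_3$ collects the covariances.

The variables $G_k$ and $F-F_k$ depend on the field on sets at distance at least $R$. The kernels of their Malliavin derivatives have norms bounded by a power of $V$. By (9) and (H3), $I_3$ and each of its $t$-derivatives are negligible on $|t|\le V^{1/8}$.

Since $\|F_k\|_p\le CV^{-3/8}$, Hölder's inequality gives
$$|I_2(t)|\le C\sqrt V(|t|V^{-3/8})^n,\qquad|I_1^{(n)}(t)|\le CV^{1/2-3n/8}. \tag{11}$$
In particular, the derivatives of $I_2$ of order less than $n$ vanish at $0$. Near $0$ we have $\chi'/\chi-I_1=(I_2+I_3)/\chi$, and $\|F\|_p\le C\sqrt V$. Hence, for $l<n$, $I_1^{(l)}(0)=i^{l+1}\kappa_{l+1}(F)$ up to a negligible error. Also $|\kappa_l(F)-\kappa_l(W)|\le CV^{(l-a)/2}$.

Put $\Theta(t)=\sum_{l=2}^n\kappa_l(W)(it)^l/l!$. Taylor's formula and (11) now give
$$\chi'=\Theta'\chi+O(V^{1/2-n/4})\qquad(|t|\le V^{1/8}).$$
By Step 1, $\operatorname{Re}\Theta'(t)=-t(1+o(1))$ on this interval. Solving the differential equation gives $|\chi-e^\Theta|\le CV^{5/8-n/4}$.

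Finally, expand $\exp\big(\sum_{l=3}^n\epsilon^{l-2}\kappa_l(W)(it)^l/l!\big)$ to order $m$ in $\epsilon$, and set $\epsilon=1$. The Taylor polynomial is $e^{t^2/2}\hat p_m(t)$, where $\hat p_m$ is the Fourier transform of $p_m$. The exponent is bounded for $|t|\le V^{1/8}$, so the remainder is at most $V^{-(m+1)/2}$ times a fixed polynomial in $|t|$. Thus
$$|\chi(t)-\hat p_m(t)|\le CV^{-(m+1)/2}e^{-t^2/4}+CV^{5/8-n/4}\qquad(|t|\le V^{1/8}). \tag{12}$$

### Step 3. Frequencies $|t|\ge V^{1/8}$

Fix any $n\ge1$ and $a\ge1$. We integrate by parts once in each of $n$ distant regions.

By (H1) and (H2), the set $T_0=\{x:\int\rho_{xy}^q\,dy\ge1/(2K)\}$ has measure at least $V/(2K^2)$. Cut $T$ by parallel hyperplanes into $\lceil8K^2n\rceil$ slabs of equal volume. At least $2n$ slabs meet $T_0$ in at least a fraction $1/(4K^2)$ of their volume. Choosing non-adjacent ones gives sets $B_1,\dots,B_n\subset T_0$ of measure at least $cV$, at mutual distances at least $cV^{1/d}$.

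Define
$$u_k=\lambda_k\int_{B_k}H_{q-1}(X_x)e_x\,dx,\qquad Q_k=\delta u_k,\qquad r_k=1-\langle DF,u_k\rangle,$$
with $\lambda_k$ chosen so that $E[FQ_k]=1$. Then $|\lambda_k|\le CV^{-1/2}$, $\|Q_k\|_2\le C$ and $Er_k=0$. Lemma 5(b) gives $\|r_k\|_2\le CV^{-1/2}$, with no loss in $\tau$. So $Z_k=r_k+Q_k/(it)$ satisfies $\|Z_k\|_2\le CV^{-1/8}$.

For $G=Z_1\cdots Z_{k-1}$, the identity $E[e^{itF}GQ_k]=E\langle D(e^{itF}G),u_k\rangle$ rearranges to
$$E[e^{itF}G]=E[e^{itF}GZ_k]-(it)^{-1}E[e^{itF}\langle DG,u_k\rangle]. \tag{13}$$
We have explicitly
$$r_k=1-\frac{\lambda_k}{\sigma}\int_{B_k}\int_T\rho_{xy}H_{q-1}(X_x)\varphi_\tau'(X_y)\,dy\,dx .$$
It follows that $\|Z_k\|_p\le CV^a$ and $DZ_k=\int\zeta_k(y)e_y\,dy$, where
$$\|\zeta_k(y)\|_p\le CV^a(1+\operatorname{dist}(y,B_k))^{-M}\quad\text{for all }p,M. \tag{14}$$
The same bounds hold for $r_k$.

By (14), (H3) and the separation of the $B_k$, the last term of (13) is negligible. By (9), for the same reasons, the expectation of $\prod_k(|Z_k|^2+V^{-1})^{1/2}$ factorises up to a negligible error. This also holds with $r_k$ in place of $Z_k$. Applying (13) for $k=1,\dots,n$, we obtain
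$$\sup_{|t|\ge V^{1/8}}|\chi(t)|\le CV^{-n/8},\qquad E\prod_{k=1}^n|r_k|\le CV^{-n/2}. \tag{15}$$

We also have $|Ee^{itW}-\chi(t)|\le C|t|V^{-a/2}$. Given $m$ and $a'\ge1$, choose $n$ and then $a$ large. Then (12) and (15) yield
$$\int_{|t|\le V^{a'}}|Ee^{itW}-\hat p_m(t)|\,dt\le CV^{-(m+1)/2}\qquad\text{for every }m,a'. \tag{16}$$

### Step 4. Small translations

Now let $a$ be as in the theorem, and use the construction of Step 3 with $n=m+1$. Put $\xi=(1-r_k)_{k\le n}$. Choose a smooth $\eta$ on $[0,\infty)$ with $0\le s\eta(s)\le1$ and $\eta(s)=1/s$ for $s\ge1/4$. Set
$$u=\sum_k\xi_k\,\eta(|\xi|^2)\,u_k .$$
The coefficients are bounded functions of $\xi$ with bounded gradients. So (14) gives $\|\delta u\|_1\le CV^{a+1}$.

The variable $\langle DF,u\rangle=|\xi|^2\eta(|\xi|^2)$ lies in $[0,1]$. It equals $1$ unless $|r_k|>1/2$ for all $k$. By (15), that event has probability $O(V^{-n/2})$.

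The variable $\langle D(W-F),u_k\rangle$ has mean $E[(W-F)Q_k]=e^{q\tau}-1$. By Lemma 5(b), its standard deviation is at most $CV^{-1/2}\omega(\tau)$. Hence
$$E|1-\langle DW,u\rangle|\le C\mathcal E,\qquad\mathcal E:=V^{-(m+1)/2}+V^{-1/2}\omega(V^{-a}).$$

For continuous $f$ with $|f|\le1$, let $g(w)=\int_w^{w+s}f$. Then
$$E[f(W+s)-f(W)]=E[g(W)\delta u]+E[g'(W)(1-\langle DW,u\rangle)].$$
Since $|g|\le|s|$ and $|g'|\le2$,
$$\|\mathcal L(W+s)-\mathcal L(W)\|_{\rm var}\le C|s|V^{a+1}+C\mathcal E. \tag{17}$$

### Step 5. Conclusion

Let $U$ be independent of $W$, with a Schwartz density whose Fourier transform is supported in $[-1,1]$. Put $a'=a+m+2$, and let $\tilde p$ be the density of $\tilde W=W+V^{-a'}U$.

Fourier inversion and (16), applied with $m+2$, give $\sup|\tilde p-p_{m+2}|\le CV^{-(m+3)/2}$. Use this for $|w|\le\sqrt V$, and use the bounded moments of $\tilde W$ for $|w|>\sqrt V$. Step 1 also gives $\int(1+|w|)|p_{m+2}-p_m|\le CV^{-(m+1)/2}$. Therefore
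$$\int(1+|w|)\,|\tilde p-p_m|\,dw\le CV^{-(m+1)/2}. \tag{18}$$
Averaging (17) over $s=V^{-a'}U$ and adding (18) proves (b).

By (18), part (a) holds for $\tilde W$. The $L^1$ bound passes to $W$ because $E|W-\tilde W|\le CV^{-a'}$. The uniform bound passes to $W$ because $p_m$ is bounded and $P(|W-\tilde W|>V^{1-a'})$ is negligible. ∎

## 4. Proof of Theorem 3

### The hypotheses, and part (i)

Dilate the sphere to radius $L=2^j$, so that $V=4\pi L^2$. The covariance at distance $r$ is
$$\rho_j(r)=\sum_\ell w_{j\ell}P_\ell(\cos(r/L)),$$
where $P_\ell$ is the Legendre polynomial and the probability weights $w_{j\ell}$ are proportional to $b^2(\ell/L)(2\ell+1)\ell^{-\alpha}G(\ell)$. The needlet correlation inequality ([BKMP]; [CM, Proposition 3.1]) states that $|\rho_j(r)|\le C_M(1+r)^{-M}$ for $0\le r\le\pi L$. This is (H3).

The Mehler–Heine formula says that $P_\ell(\cos(t/\ell))$ converges locally uniformly to the Bessel function of order zero. Hence, for $x\in\mathbb R^2$,
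$$\rho_j(|x|)\to\rho_\infty(x)=\int_{\mathbb R^2}e^{i\xi\cdot x}s(\xi)\,d\xi,$$
where $s$ is the probability density proportional to $b^2(|\xi|)|\xi|^{-\alpha}$. Let $X^\infty$ be the planar Gaussian field with covariance $\rho_\infty$.

Bernstein's inequality for trigonometric polynomials gives $|\rho_j^{(k)}|\le2^k$. So the convergence holds locally in $C^2$ in the radial variable. The limit has negative second radial derivative at $0$ and modulus less than $1$ elsewhere. Together with (H3), this gives $|\rho_j(r)|\le e^{-c\min(r,1)^2}$ on $[0,\pi L]$ for large $j$. Then (H1) follows as in (7).

The function $s$ is continuous and is positive on some circle centred at $0$. For $q\ge2$, any $q$ equally spaced points of this circle sum to zero. Hence the convolution power $s^{*(q-1)}$ is also positive on the circle. By dominated convergence,
$$V^{-1}\iint\rho_{xy}^q\to\int\rho_\infty^q=(2\pi)^2\int s\,s^{*(q-1)}>0. \tag{19}$$
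A non-affine $\varphi$ has $\hat\varphi_q\ne0$ for some $q\ge2$, so (H2) holds for large $j$. Theorem 1 now gives (i). Equation (19) also gives $c_q=4\pi\int\rho_\infty^q>0$.

### Part (ii)

A moment $E\prod_i\varphi(X_{x_i})$ is a bounded continuous function of the correlation matrix. To see this, approximate $\varphi$ in $L^p$ by bounded continuous functions and use Hölder's inequality.

By isotropy we may fix one point in the integral for $\kappa_k(S)$ and use normal coordinates around it. Then (10) and dominated convergence give
$$\frac{\kappa_k(S)}V\to\mathcal K_k=\int_{(\mathbb R^2)^{k-1}}\kappa(Y^\infty_0,Y^\infty_{x_2},\dots,Y^\infty_{x_k})\,dx_2\cdots dx_k,$$
where $Y^\infty$ is built from $X^\infty$ as in Step 1. For regular $\varphi$ we may take $Y_x^\infty=\varphi(X_x^\infty)$. By (1), $\mathcal K_2>0$, so
$$\bar\kappa_k=(4\pi)^{1-k/2}\,\mathcal K_k\,\mathcal K_2^{-k/2}.$$

Now $p_1-\gamma=\kappa_3(W)H_3\gamma/6$. In the odd case $W$ is symmetric, so $p_2-\gamma=\kappa_4(W)H_4\gamma/24$. Recall that $d_{TV}$ is half the variation norm, that $d_W$ is the $L^1$ distance between distribution functions, and that $(H_{k-1}\gamma)'=-H_k\gamma$. The four limits follow from Theorem 2.

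### Part (iii)

The claim at $z=0$ follows from (ii). For general $z$ we have $\mathcal K_3(z)=\iint k(z;x,y)\,dx\,dy$, where $k$ is the joint cumulant of the indicators of $\{X^\infty>z\}$ at $0,x,y$. By (10), uniformly in real $z$,
$$|k(z;x,y)|\le C_M(1+|x|+|y|)^{-M}. \tag{20}$$
The function $\mathcal K_3$ is odd. We show that it is entire and positive for large $z$. It then has finitely many real zeros.

*Analyticity.* We first claim that, for all points $x_1,x_2,x_3$ and all real $w_l$,
$$\Big(\sum_l w_l\Big)^2\le C\operatorname{Var}\sum_l w_lX^\infty_{x_l}. \tag{21}$$
This is a simple case of Turán's lemma, proved as follows. Let $g(\xi)=\sum w_le^{i\xi\cdot x_l}$, so that the variance is $\int|g|^2s$. The sequence $n\mapsto g(n\xi)$ satisfies a linear recurrence of order three whose characteristic roots have modulus one. Running it backwards gives
$$|g(0)|\le7^n\max_{0\le l\le2}|g((n+l)\xi)|.$$
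Choose an annulus $0<r_1<|\xi|<r_2$ on which $s\ge c>0$, and fix $n$ with $r_1/n<r_2/(n+2)$. Squaring the last inequality and integrating over $r_1/n<|\xi|<r_2/(n+2)$ proves (21).

By (21) and the Riesz representation theorem, there is a linear combination $Y$ of the $X^\infty_{x_l}$ with $\operatorname{Cov}(Y,X^\infty_{x_l})=1$ for each $l$ and $v=\operatorname{Var}Y\le C$. For $I\subset\{1,2,3\}$, the Cameron–Martin formula gives
$$P(X^\infty_{x_l}>z,\ l\in I)=E\big[1\{X^\infty_{x_l}>0,\ l\in I\}\,e^{-zY-z^2v/2}\big].$$
The right side is entire in $z$, with modulus at most $e^{v(\operatorname{Im}z)^2/2}$. So $k$ is entire and bounded on horizontal strips, uniformly in $x,y$. By (20) and the three-lines theorem,
$$|k(z;x,y)|\le C_{h,M}(1+|x|+|y|)^{-M/2}\qquad(|\operatorname{Im}z|\le h).$$
Hence $\mathcal K_3$ is entire.

*Positivity.* Let $z\ge1$ and $p=P(N>z)$. Expanding the cumulant gives
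$$k(z;x,y)\ge P(X_0^\infty>z,\ X_x^\infty>z,\ X_y^\infty>z)-3p^2 .$$
Differentiating the bivariate normal tail with respect to the correlation gives
$$P(X^\infty_0>z\ge X^\infty_x)=\frac1{2\pi}\int_{\rho_\infty(x)}^1\frac{e^{-z^2/(1+r)}}{\sqrt{1-r^2}}\,dr\le C|x|e^{-z^2/2}\le C|x|zp .$$
So the triple probability is at least $p/2$ when $|x|,|y|\le c/z$. Use these lower bounds where $|x|+|y|\le p^{-1/8}$, and (20) elsewhere. This gives $\mathcal K_3(z)\ge cpz^{-4}-Cp^{3/2}$, which is positive for large $z$.

### Part (iv)

We have already shown that $c_q>0$. By the diagram formula for Hermite polynomials, $\mathcal K_k$ is a sum, with positive coefficients, of the integrals
$$\int\prod_{i<l}\rho_\infty(x_i-x_l)^{n_{il}}\,dx_2\cdots dx_k\qquad(x_1=0).$$
The sum runs over connected loopless $q$-regular multigraphs on $k$ vertices, with edge multiplicities $n_{il}$. Each integrand is continuous, integrable and positive definite, so each integral is nonnegative.

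For even $q$ and $k=3$, the triangle with multiplicities $q/2$ contributes
$$(2\pi)^4\int(s^{*(q/2)})^3>0.$$
For $k=4$, the cycle with multiplicities $1,q-1,1,q-1$ contributes
$$(2\pi)^6\int(s\,s^{*(q-1)})^2,$$
which is positive by (19). So $\bar\kappa_3>0$ for even $q$ and $\bar\kappa_4>0$ for odd $q$. Part (ii) completes the proof. ∎

**Remark.** We do not determine the finite exceptional set in (iii), and we do not claim that $\bar\kappa_4\neq0$ at $z=0$.
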